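# Unification and admissible rules in the provability logic GLP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beklemishev proved that GLP has nullary unification type by showing that the unifiers of $[1]p$ are generated by one strictly increasing chain. We prove that the unifiers of every formula are generated by finitely many computable chains, and that the unification type of a formula is decidable. Admissibility in GLP is decidable, in fact coNEXP-complete, and we give a basis of admissible rules. Exact and projective formulas coincide and have a Kripke-model characterization. These results answer the five problems in Beklemishev's paper.

## 1. Introduction

Fix $1\le\lambda\le\omega$. Formulas are built from variables by $\bot$, $\to$ and the modalities $[i]$, $i<\lambda$. The logic $\mathrm{GLP}_\lambda$ is the normal logic with axioms
$$[i]([i]\psi\to\psi)\to[i]\psi,\qquad \langle i\rangle\psi\to[j]\langle i\rangle\psi,\qquad [i]\psi\to[j]\psi\qquad(i<j).$$
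Thus $\mathrm{GLP}_1=\mathrm{GL}$ and $\mathrm{GLP}_\omega=\mathrm{GLP}$. The symbol $\vdash$ denotes global consequence in $\mathrm{GLP}_\lambda$. With $\boxdot\varphi=\varphi\wedge[0]\varphi$, we have $\varphi\vdash\psi$ iff $\vdash\boxdot\varphi\to\psi$.

A substitution $\theta$ *unifies* $\varphi$ if $\vdash\theta\varphi$. Write $\theta\le\sigma$ if there is $\rho$ with $\vdash\theta p\leftrightarrow\rho\sigma p$ for all $p$. A set of unifiers is *complete* if every unifier is below one of its members. A unifiable formula is

- *unitary* if it has a greatest unifier;
- *finitary* if it is not unitary but has a finite complete set;
- *nullary* if it has no complete set of maximal unifiers;
- *infinitary* otherwise.

A rule $\Gamma/\Delta$, with $\Gamma,\Delta$ finite, is *admissible* if every unifier of $\bigwedge\Gamma$ unifies some member of $\Delta$.

A formula $\varphi$ in a finite set $P$ of variables is *projective* if it has a unifier $\sigma$ with $\varphi\vdash\sigma p\leftrightarrow p$ for all $p$. Such a $\sigma$ is a greatest unifier. The formula is *exact* if there is $\theta$ such that, for all $\psi$ in the variables $P$, $\vdash\theta\psi$ iff $\varphi\vdash\psi$.

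### Previous results

For GL, Rybakov proved that admissibility is decidable [13]. Ghilardi characterized projective formulas and proved that unification is finitary [6]. Jeřábek gave a basis of admissible rules [8] and proved that admissibility is coNEXP-complete [9]. Lukashov [11] extended Ghilardi's results, and decidability of admissibility, to the Kripke complete subsystem $\mathrm J_2$ of $\mathrm{GLP}_2$.

For $\lambda\ge2$, the best results I know are those of Beklemishev [1]. He described the unifiers of the formula $[1]p$, showed that it is nullary, and deduced decidability of unifiability from work of Pakhomov and Aguilera. He asked:

1. Are exact formulas projective?
2. Can projectivity be characterized by operations on models?
3. Can the unifiers of an arbitrary formula be described?
4. Is admissibility decidable?
5. Is there a reasonable axiomatization of the admissible multi-conclusion rules?

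I know of no earlier solution to any of these, even for $\lambda=2$. For comparison, K also has nullary type [10], and a recent preprint [12] shows that unification in K is undecidable.

### New results

The following hold for every $1\le\lambda\le\omega$. They are new for $\lambda\ge2$.

**Theorem A.** From any formula $\varphi$ one can compute finitely many computable chains of substitutions $\sigma^i_0\le\sigma^i_1\le\cdots$ such that $\theta$ unifies $\varphi$ iff $\theta\le\sigma^i_N$ for some $i,N$. No formula is infinitary. It is decidable whether a formula is unitary, finitary or nullary.

**Theorem B.** Admissibility in $\mathrm{GLP}_\lambda$ is coNEXP-complete, for both single-conclusion and multi-conclusion rules. (For $\lambda=\omega$, modal indices are written in unary.) If $1\le n\le\lambda$, a rule with modalities below $n$ is admissible in $\mathrm{GLP}_\lambda$ iff it is admissible in $\mathrm{GLP}_n$.

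**Theorem C.** The rules $(A_k)$ of Section 2 and $(E)$ of Section 6 form a basis of the admissible multi-conclusion rules.

These rules have modal depth at most 2. The scheme $(E)$ has a finite combinatorial side condition.

For $a\subseteq P$, obtain $\varphi^a$ from $\varphi$ by replacing each occurrence of a variable $p$ outside all modalities by $\top$ if $p\in a$, and by $\bot$ otherwise. The finite Kripke models called $\varphi$-models are defined in Section 2.

**Theorem D.** The following are equivalent:

1. $\varphi$ is exact.
2. $\varphi$ is projective.
3. $\vdash[0]\varphi\to\bigvee_{a\subseteq P}\varphi^a$.
4. Whenever $\varphi$ holds at all non-root worlds of a rooted $\varphi$-model, the valuation at the root can be changed to make $\varphi$ true there.

The unifiers we construct introduce no new variables. So the results also hold under the convention of [1] that the set of variables is fixed and finite.

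**Sources of ideas.** Extension conditions on sets of types go back to Rybakov and Jeřábek [13, 8, 9]. Substitutions that act as the identity where a given formula holds globally are Ghilardi's tool [6]. Lemma 4 is a form of Beklemishev's reduction property [5]. Theorem 11 gives what Jeřábek calls an admissibly saturated approximation (see [10]). The formula $\kappa$ in Section 5 is modelled on the Solovay conditions in [4].

## 2. Preliminaries

### Cited results

Besides decidability of GLP and the lower bound of [9], we use two published results.

**(FP) Fixed points** [7, 3]. If $q$ occurs in $\alpha(q)$ only under modalities, there is a formula $\beta$ in the other variables of $\alpha$ with $\vdash\beta\leftrightarrow\alpha(\beta)$.

The case of finite $\lambda$ follows from that of GLP by replacing $[j]\psi$ with $\top$ for $j\ge\lambda$. Eliminating unknowns one at a time solves finite systems in which all unknowns occur only under modalities. Solutions can be computed by search.

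A *finite J-model* is a finite Kripke model with transitive irreflexive relations $<_0,\dots,<_{m-1}$ such that, for $i<j$:

- if $u<_jv$, then $u$ and $v$ have the same $<_i$-successors;
- $u<_iv<_jw$ implies $u<_iw$.

A *root* is a world from which every other world is accessible by some relation. A root is accessible from no world. For $\varphi$ with modalities below $m$, a *$\varphi$-model* is a finite J-model in which $[i]\psi\to[j]\psi$ holds everywhere, for all subformulas $[i]\psi$ of $\varphi$ and all $i<j<m$.

**(J)** If $\vdash\varphi$, then $\varphi$ holds everywhere in every $\varphi$-model.

This is Beklemishev's reduction of GLP to J [2, Theorem 4], also stated in [1, §2], combined with soundness of J.

### The canonical model

A *point* is a maximal consistent set. Put $x^{[i]}=\{\psi:[i]\psi\in x\}$, and let $xR_iy$ mean $x^{[i]}\subseteq y$. For a set $U$ of points, $\mathrm{Th}(U)$ is the set of formulas belonging to all its members. As usual, $x^{[i]}=\mathrm{Th}(R_i(x))$. The axioms give:

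**(R)** If $xR_jy$, then $x^{[j]}\subseteq y^{[j]}$. Moreover, for $i<j$ we have $xR_iy$ and $x^{[i]}=y^{[i]}$.

In particular, each $R_j$ is transitive.

**Lemma 1.** Let $U_0\supseteq U_1\supseteq\cdots$ be sets of points indexed by $i<\lambda$. Suppose that every $y\in U_j$ satisfies $R_j(y)\subseteq U_j$ and $y^{[i]}=\mathrm{Th}(U_i)$ for $i<j$. Then some point $z$ has $z^{[i]}=\mathrm{Th}(U_i)$ for all $i$.

*Proof.* Add to the canonical model a new world $r$ with $i$-successors $U_i$ and any valuation. Truth at the old worlds is unchanged. We check the axioms at $r$.

Monotonicity holds because $U_j\subseteq U_i$. The axiom $\langle i\rangle\psi\to[j]\langle i\rangle\psi$ holds because $r$ agrees with every member of $U_j$ on formulas $[i]\xi$. Suppose $r\models[j]([j]\psi\to\psi)$ and $y\in U_j$. Since $R_j(y)\subseteq U_j$, the same formula holds at $y$. Hence $y\models[j]\psi$, and so $y\models\psi$.

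Necessitations of theorems hold at $r$, as its successors are points. So all theorems hold at $r$. Let $z$ be the theory of $r$. ∎

**Corollary 2.** Let $x$ be a point and $1\le k<\lambda$. Let $U$ be a subset of $\{y\in R_{k-1}(x):y^{[k-1]}=x^{[k-1]}\}$ closed under $R_k$-successors. Then there is a point $z$ with $z^{[i]}=x^{[i]}$ for $i<k$, with $z^{[k]}=\mathrm{Th}(U)$, and with $[j]\bot\in z$ for $j>k$.

*Proof.* Take $U_i=R_i(x)$ for $i<k$, $U_k=U$, and $U_j=\varnothing$ for $j>k$. By (R), Lemma 1 applies. ∎

For $1\le k<\lambda$ and $r\ge1$, consider the rule
$$\frac{\gamma\wedge[k]p\wedge[k+1]\bot\to\bigvee_{l=1}^r[k]q_l}{\gamma\to\bigvee_{l=1}^r[k](p\wedge[k]p\to q_l)}.\tag{$A_k$}$$
Here $\gamma$ is a conjunction of formulas $[i]s$ and $\neg[i]s$, with $i<k$ and $s$ a variable. The conjunct $[k+1]\bot$ is omitted if $k+1=\lambda$.

**Lemma 3.** The rules $(A_k)$ are admissible.

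*Proof.* Suppose a point $x$ omits the $\theta$-instance of the conclusion. Apply Corollary 2 to $U=\{y\in R_k(x):\theta(p\wedge[k]p)\in y\}$. For each $l$, some member of $U$ omits $\theta q_l$. So the resulting point $z$ omits the $\theta$-instance of the premise. ∎

### Approximating higher diamonds

For $1\le k<\lambda$ and a finite nonempty set $S$ of formulas, put
$$C_0(k,S)=\top,\qquad C_{N+1}(k,S)=\bigwedge_{s\in S}\langle k-1\rangle\big(s\wedge C_N(k,S)\big),\qquad C_\infty(k,S)=\bigwedge_{s\in S}\langle k\rangle s.$$

**Lemma 4.** Fix $k,S$. For finite $N$ we have $\vdash C_{N+1}\to C_N$ and $\vdash C_\infty\to C_N$. If $\vdash\neg C_\infty$, then $\vdash\neg C_N$ for some finite $N$.

*Proof.* The first implication is an immediate induction. For the second, suppose $C_\infty,C_N\in x$. By (R), every $y\in R_k(x)$ contains $C_N$ and lies in $R_{k-1}(x)$. Hence $C_{N+1}\in x$.

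Now suppose that every $C_N$ is consistent. Put $i=k-1$ and $\Theta=\{C_N:N<\omega\}$. The set $Z$ of points containing $\Theta$ is nonempty. If $H$ is the union of a nonempty chain in $\{x^{[i]}:x\in Z\}$, then $\Theta\cup\{[i]\psi:\psi\in H\}$ is consistent, since each finite subset lies in a point. By Zorn's lemma, choose $x\in Z$ with $x^{[i]}$ maximal.

Let $s\in S$. Since $\langle i\rangle(s\wedge C_N)\in x$ for all $N$, there is a point $y_s\supseteq x^{[i]}\cup\Theta\cup\{s\}$. By (R) and maximality, $y_s^{[i]}=x^{[i]}$. The set $U=\{y\in R_i(x):y^{[i]}=x^{[i]}\}$ is closed under $R_k$ and contains every $y_s$. Corollary 2 gives a point containing $C_\infty$. ∎

## 3. Types

A finite subformula-closed set $\Sigma$ is *adequate* if its boxed formulas are exactly the $[i]\psi$ with $i<n$ and $\psi\in\Lambda$, for some finite $n$ with $1\le n\le\lambda$ and some set $\Lambda\ni\bot$. Every finite set of formulas lies in an adequate set of polynomial size. Fix $\Sigma,n,\Lambda$, and let $P$ be the set of variables in $\Sigma$.

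A *profile* is a sequence $b=(b_0,\dots,b_{n-1})$ with $b_0\subseteq\dots\subseteq b_{n-1}\subseteq\Lambda$. Put
$$\hat b=\bigwedge_{i<n}\Big(\bigwedge_{\psi\in b_i}[i]\psi\wedge\bigwedge_{\psi\in\Lambda\setminus b_i}\neg[i]\psi\Big).$$

A *type* is a set $t\subseteq\Sigma$ that respects the Boolean connectives and whose sets $b_i(t)=\{\psi:[i]\psi\in t\}$ form a profile $b(t)$. Types need not be consistent. Each profile and each subset of $P$ together determine exactly one type. Inside formulas, $t$ stands for $\bigwedge_{\xi\in t}\xi\wedge\bigwedge_{\xi\in\Sigma\setminus t}\neg\xi$. For a set $T$ of types, $b(T)$ is the set of their profiles.

For $j<n$ define
$$b\to_jt\quad\iff\quad b_i(t)=b_i\text{ for all }i<j,\ \text{ and }\ b_j\subseteq t\cap b_j(t).$$
Note that $b\to_jt$ implies $b\to_it$ for $i\le j$. A set $S$ of types *supports $b$ at level $j$* if for each $\psi\in\Lambda\setminus b_j$ there is $t\in S$ with $b\to_jt$ and $\psi\notin t$.

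For a substitution $\theta$ and a point $x$, let $t_\theta(x)=\{\xi\in\Sigma:\theta\xi\in x\}$. This is a type. Let $\mathrm{Tp}(\theta)$ be the set of all $t_\theta(x)$. Thus $\theta$ unifies $\bigvee T$ iff $\mathrm{Tp}(\theta)\subseteq T$. From (R) we get:

**(T1)** The set $\{t_\theta(y):xR_jy\}$ supports $b(t_\theta(x))$ at level $j$.

**(T2)** If $b\to_jt_\theta(y)$ and $yR_jz$, then $b\to_jt_\theta(z)$.

The two main definitions are finite combinatorial conditions that do not mention provability.

**Definition.** A set $T$ of types is *extensible* if there is $F\subseteq T$ with the following property: every profile supported by $T$ at level $0$ and by $F$ at all levels $1,\dots,n-1$ belongs to $b(F)$.

**Definition.** An *obstruction* for $T$ is a pair $(k,S)$, with $1\le k<n$ and $S\subseteq T$, such that $S$ supports at level $k$ some profile $b\notin b(T)$ with $b_k\ne\Lambda$ and $b_j=\Lambda$ for all $j>k$.

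In an obstruction, $S$ is nonempty. Enlarging $S$ inside $T$ gives another obstruction. For $N$ finite or $\infty$, put
$$\chi_{T,N}=\bigvee T\ \wedge\bigwedge_{(k,S)\text{ an obstruction for }T}\neg C_N(k,S).$$
By Lemma 4, $\vdash\chi_{T,N}\to\chi_{T,N'}$ whenever $N\le N'\le\infty$.

**Lemma 5.** For every $\theta$, the set $T=\mathrm{Tp}(\theta)$ is extensible.

*Proof.* For a profile $b$ define
$$U_0^b=\{y:b\to_0t_\theta(y)\},$$
$$U_j^b=\{y\in U_{j-1}^b:\ y^{[j-1]}=\mathrm{Th}(U_{j-1}^b),\ b\to_jt_\theta(y)\}\qquad(1\le j<n),$$
and $U_j^b=\varnothing$ for $j\ge n$. For $j<n$, the set $U_j^b$ depends only on $b_0,\dots,b_j$. By induction on $j$, using (R) and (T2), it is closed under $R_j$. Lemma 1 gives a point $x_b$ with $x_b^{[j]}=\mathrm{Th}(U_j^b)$ for all $j$. Let
$$F=\{t_\theta(x_c):\ c\text{ is a profile and }b(t_\theta(x_c))=c\}.$$

Suppose $b$ is supported by $T$ at level $0$ and by $F$ at the other levels. We show that $t_\theta(x_b)$ has profile $b$, which gives $b\in b(F)$.

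If $\psi\in b_j$, all members of $U_j^b$ contain $\theta\psi$. Hence $[j]\theta\psi\in x_b$.

If $\psi\in\Lambda\setminus b_j$, take a supporting type $t$ with $b\to_jt$ and $\psi\notin t$. It suffices to find $y\in U_j^b$ with $t_\theta(y)=t$. For $j=0$, any $y$ with $t_\theta(y)=t$ works.

For $j\ge1$ we have $t=t_\theta(x_c)$ with $c=b(t)$. Since $b\to_jt$, the profiles $b$ and $c$ agree below $j$. Hence
$$x_c^{[i]}=\mathrm{Th}(U_i^c)=\mathrm{Th}(U_i^b)\qquad(i<j).$$
Also $b\to_it$ for all $i\le j$. So $x_c$ belongs successively to $U_0^b,\dots,U_j^b$. ∎

A rule is *derivable* from a set of rules if it can be obtained from them, and from the rules $\Gamma/\psi$ with $\Gamma\vdash\psi$, by substitution, weakening and cut. Cut infers $\Gamma/\Delta$ from $\Gamma/\Delta\cup\{\psi\}$ and $\Gamma\cup\{\psi\}/\Delta$. These operations preserve admissibility. A *basis* is a set of rules from which exactly the admissible rules are derivable.

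**Lemma 6.** For every set $T$ of types, the rule $\bigvee T/\chi_{T,\infty}$ is derivable from the rules $(A_k)$. Every unifier of $\bigvee T$ unifies $\chi_{T,\infty}$, and unifies $\chi_{T,N}$ for all sufficiently large finite $N$.

*Proof.* Let $(k,S)$ be an obstruction with profile $b$. In $(A_k)$, take for $\gamma$ the part of $\hat b$ of levels below $k$. Take $\bigwedge b_k$ for $p$, and the members of $\Lambda\setminus b_k$ for the $q_l$.

The negation of the premise implies $\hat b$. Since $b\notin b(T)$, the formula $\bigvee T$ implies the premise.

For each $l$ there is $t\in S$ with $b\to_kt$ and $q_l\notin t$. This $t$ implies $\gamma\wedge p\wedge[k]p\wedge\neg q_l$. There is at least one $l$, and $\vdash\langle k\rangle\gamma\to\gamma$ by (R). Hence $C_\infty(k,S)$ implies the negation of the conclusion. This derives $\bigvee T/\neg C_\infty(k,S)$ and proves the first claim.

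By Lemma 3, a unifier $\theta$ of $\bigvee T$ therefore satisfies $\vdash\neg C_\infty(k,\theta S)$ for each of the finitely many obstructions. Apply Lemma 4 to each $\theta S$. ∎

## 4. All unifiers of a formula

**Proposition 7.** For extensible $T$ and finite $N$, one can compute a substitution $\sigma_{T,N}$ that unifies $\bigvee T$ and satisfies $\chi_{T,N}\vdash\sigma_{T,N}\xi\leftrightarrow\xi$ for all formulas $\xi$. It maps $P$ to formulas in $P$ and fixes all other variables.

*Proof.* Write $\chi=\chi_{T,N}$. For an obstruction $(k,S)$, the formula $[0]\chi$ implies $[k-1]\neg C_N(k,S)$, and hence $\neg C_{N+1}(k,S)$. By Lemma 4,
$$\vdash[0]\chi\to\neg C_\infty(k,S).\tag{1}$$

Let $F$ witness extensibility. For each profile $b$, choose types $f(b)$ and $g(b)$ of profile $b$, with $f(b)\in F$ if $b\in b(F)$, and $g(b)\in T$ if $b\in b(T)$. For $p\in P$ put
$$f_p=\bigvee\{\hat b:p\in f(b)\},\qquad g_p=\bigvee\{\hat b:p\in g(b)\}.$$
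All variables in these formulas occur under modalities. By (FP), there is a substitution $\sigma$, fixing the variables outside $P$, such that for $p\in P$
$$\vdash\sigma p\leftrightarrow(\boxdot\chi\wedge p)\vee([0]\chi\wedge\neg\chi\wedge\sigma g_p)\vee(\neg[0]\chi\wedge\sigma f_p).$$
Then $\chi\vdash\sigma p\leftrightarrow p$, so $\chi\vdash\sigma\xi\leftrightarrow\xi$ for all $\xi$.

For a point $x$ and $b=b(t_\sigma(x))$, it follows that
$$t_\sigma(x)=\begin{cases}x\cap\Sigma&\text{if }\boxdot\chi\in x,\\ g(b)&\text{if }[0]\chi\wedge\neg\chi\in x,\\ f(b)&\text{if }\neg[0]\chi\in x.\end{cases}\tag{2}$$
In the last two cases, both sides have the same profile and contain the same variables.

Let $\eta=\sigma(\bigvee T)\wedge(\neg[0]\chi\to\sigma(\bigvee F))$. By Löb's rule, it suffices to show that every point $x$ containing $[0]\eta$ contains $\eta$. Put $b=b(t_\sigma(x))$ and $S_j=\{t_\sigma(y):xR_jy\}$. All successors of $x$ contain $\eta$, so $S_j\subseteq T$. By (T1), $S_j$ supports $b$ at level $j$.

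*Case $\boxdot\chi\in x$.* Then $t_\sigma(x)=x\cap\Sigma\in T$.

*Case $\neg[0]\chi\in x$.* For $j\ge1$, every $R_j$-successor of $x$ contains $\neg[0]\chi$, so $S_j\subseteq F$. By the choice of $F$, we have $b\in b(F)$. Hence $t_\sigma(x)=f(b)\in F$.

*Case $[0]\chi\wedge\neg\chi\in x$.* By (2), it suffices to show $b\in b(T)$. Suppose not. If $b_j=\Lambda$ for all $j\ge1$, the support conditions at those levels are vacuous, giving $b\in b(F)\subseteq b(T)$. So there is a largest $k\ge1$ with $b_k\ne\Lambda$, and $(k,S_k)$ is an obstruction. Every $y\in R_k(x)$ contains $\boxdot\chi$, so $t_\sigma(y)=y\cap\Sigma$. Thus $C_\infty(k,S_k)\in x$, contradicting (1). ∎

Let $I_T$ be the set of unifiers of $\bigvee T$. It is downward closed under $\le$. For $\varphi\in\Sigma$, let $\mathrm{Ext}(\varphi)$ be the family of extensible sets all of whose types contain $\varphi$. This family is finite and computable.

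**Theorem 8.** The set of unifiers of $\varphi$ is $\bigcup_{T\in\mathrm{Ext}(\varphi)}I_T$. For extensible $T$, every $\theta\in I_T$ satisfies $\theta\le\sigma_{T,N}$ for all sufficiently large $N$. The set $I_T$ is directed and has a computable cofinal chain.

*Proof.* If $\theta$ unifies $\varphi$, then $\mathrm{Tp}(\theta)\in\mathrm{Ext}(\varphi)$ by Lemma 5, and $\theta\in I_{\mathrm{Tp}(\theta)}$. Conversely, $\bigvee T$ implies $\varphi$ for $T\in\mathrm{Ext}(\varphi)$.

Let $\theta\in I_T$. By Lemma 6, it unifies $\chi_{T,N}$ for all large $N$. Proposition 7 then gives $\vdash\theta\sigma_{T,N}p\leftrightarrow\theta p$ for all $p$, so $\theta\le\sigma_{T,N}$. Since $\sigma_{T,N}\in I_T$, the set $I_T$ is directed.

Put $N_0=0$. Let $N_{l+1}$ be the least $N>N_l$ such that $\sigma_{T,N_l}$ unifies $\chi_{T,N}$. The substitutions $\sigma_{T,N_l}$ form a computable cofinal chain. ∎

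This proves the first assertion of Theorem A.

## 5. Passing to the limit

To decide admissibility we must control all the $\sigma_{T,N}$ at once. We show that the common consequences of the $\chi_{T,N}$, for finite $N$, are exactly the consequences of $\chi_{T,\infty}$.

Let $\Sigma'\supseteq\Sigma$ be adequate, with parameters $m\ge n$ and $\Lambda'$. Put $d=|\Lambda'|$. An *address* is a tuple $u=(u_0,\dots,u_{m-1})$ of words of length at most $d$ over the alphabet $\Lambda'\times\{0,1\}$. Define
$$u<_iv\iff u_l=v_l\text{ for all }l<i,\text{ and }u_i\text{ is a proper prefix of }v_i.$$

An *address model* is a nonempty set $W$ of addresses with these relations and a valuation. It is a finite J-model with at most $(2d+1)^{dm}$ worlds. It is *branching* if every $u\in W$ that has a $<_i$-successor has $<_i$-successors $v,w$ such that $u_i$ is the longest common prefix of $v_i$ and $w_i$. For $1\le k<m$ put
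$$D_k(u)=\{v\in W:\ v_l=u_l\text{ for all }l<k,\text{ and }v_l\text{ is nonempty for some }l\ge k\}.$$

**Lemma 9.** For every point $x_0$ there are a branching address model $W$, whose root is the tuple $\varepsilon$ of empty words, and a map $e$ from $W$ to points, such that:

- (a) $u\models\xi$ iff $\xi\in e(u)$, for $\xi\in\Sigma'$;
- (b) $e(\varepsilon)=x_0$, and $x_0R_0e(u)$ for $u\ne\varepsilon$;
- (c) for $u\in W$ and $1\le k<m$, there is $u'\in W$ with $e(u')R_ke(v)$ for all $v\in D_k(u)$.

*Proof.* Whenever $[i]\psi\notin x$, use Löb's axiom to choose $w_i(x,\psi)\in R_i(x)$ containing $\neg\psi\wedge[i]\psi$.

Read a tuple of words as a walk. Start at $x_0$ and read $u_0$, then $u_1$, and so on. A letter $(\psi,c)$ of $u_i$ is legal at the current point $x$ if $[i]\psi\notin x$, and it moves to $w_i(x,\psi)$. Let $W$ consist of the tuples all of whose steps are legal, and let $e(u)$ be the endpoint. Each step in $u_i$ strictly enlarges $x^{[i]}\cap\Lambda'$, so $|u_i|\le d$. Put $u\models p$ iff $p\in e(u)$.

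Let $u|k\in W$ result from emptying the components of $u$ with index at least $k$. By (R), a nonempty sequence of steps of levels at least $k$ is an $R_k$-step. This gives (b), and (c) with $u'=u|k$. It also gives
$$e(u)^{[i]}=e(u|(i+1))^{[i]}.\tag{3}$$

If $u<_iv$, the walk $v$ properly extends $u|(i+1)$ by steps of levels at least $i$. By (3), $e(u)R_ie(v)$.

Conversely, let $\psi\in\Lambda'$ and $[i]\psi\notin e(u)$. By (3), appending $(\psi,0)$ or $(\psi,1)$ to component $i$ of $u|(i+1)$ is legal. This gives two $<_i$-successors of $u$ whose endpoints omit $\psi$.

These two facts prove (a) by induction on $\xi$. With $\psi=\bot$, they show that $W$ is branching. ∎

Let $T$ be a set of $\Sigma$-types and let $\delta\in\Sigma'$. For a world $u$, write $t(u)=\{\xi\in\Sigma:u\models\xi\}$. A *certificate* for $(T,\delta)$ is a branching address model such that:

- **(C1)** $[i]\psi\to[j]\psi$ holds everywhere, for $\psi\in\Lambda'$ and $i<j<m$;
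- **(C2)** $t(u)\in T$ for all $u$, and $\delta$ fails at some world;
- **(C3)** for all $u$ and $1\le k<n$, the pair $(k,\{t(v):v\in D_k(u)\})$ is not an obstruction for $T$.

**Proposition 10.** The following are equivalent:

1. $\chi_{T,\infty}\nvdash\delta$.
2. $(T,\delta)$ has a certificate.
3. $\chi_{T,d+1}\nvdash\delta$.

*Proof.* The implication 3⇒1 follows from $\vdash\chi_{T,d+1}\to\chi_{T,\infty}$.

For 1⇒2, apply Lemma 9 to a point containing $\boxdot\chi_{T,\infty}\wedge\neg\delta$. By (b), every $e(u)$ contains $\chi_{T,\infty}$. So (a) gives (C1) and (C2). If $S=\{t(v):v\in D_k(u)\}$ is nonempty, then (a) and (c) give $C_\infty(k,S)\in e(u')$. Hence $(k,S)$ is not an obstruction.

For 2⇒3, let $W$ be a certificate. For each $u\in W$ take a fresh variable $s_u$, true exactly at $u$. For $i<n-1$ put
$$V_i(u)=\{v\in W:u<_iv\}\cup D_{i+1}(u),\qquad\alpha_{i,u}=\bigvee_{v\in V_i(u)}s_v.$$
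Let $\kappa$ be the conjunction of "exactly one $s_u$ holds" and all formulas
$$s_u\to t(u)\wedge\bigwedge_{i<n-1}[i]\alpha_{i,u}.$$
Then $\kappa$ holds everywhere in $W$. It suffices to prove $\kappa\nvdash\delta$ and $\kappa\vdash\chi_{T,d+1}$.

*Claim 1: $\kappa\nvdash\delta$.* The formula $\boxdot\kappa\to\delta$ fails somewhere in $W$. By (J), it suffices to show that $W$ is a $(\boxdot\kappa\to\delta)$-model. The boxed subformulas to consider are members of $\Sigma'$, the formula $[0]\kappa$, and the formulas $[i]\alpha_{i,u}$. The first are covered by (C1). The second is covered because $\kappa$ holds everywhere.

So suppose $v\models[i]\alpha_{i,u}$ and $v<_jw$ with $j>i$. We must show $w\in V_i(u)$. By (C1) for $\bot$, the world $v$ has a $<_i$-successor. By branching, it has two whose $i$-th components have longest common prefix $v_i$. Both lie in $V_i(u)$.

Every member of $V_i(u)$ agrees with $u$ below $i$ and has $u_i$ as a prefix of its $i$-th component. Hence $v$ agrees with $u$ below $i$, and $u_i$ is a prefix of $v_i$. Now $w$ agrees with $v$ in components $0,\dots,i$, and $w_j$ is nonempty. If $u_i\ne v_i$, then $u<_iw$. Otherwise $w\in D_{i+1}(u)$. This proves Claim 1.

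*Claim 2: $\kappa\vdash\chi_{T,d+1}$.* By (C2), $\kappa$ implies $\bigvee T$. Consider the points containing $\boxdot\kappa$. They are closed under all $R_i$. Each contains exactly one $s_u$; call $u$ its *label*.

Let $(k,S)$ be an obstruction and put $i=k-1$. Suppose such a point $x$ has label $u$ and contains $C_{N+1}(k,S)$. For each $t\in S$, choose $y_t\in R_i(x)$ containing $t\wedge C_N(k,S)$. The label of $y_t$ lies in $V_i(u)$ and has type $t$. If all these labels lay in $D_k(u)$, then $S\subseteq\{t(v):v\in D_k(u)\}$, contrary to (C3). So some $y_t$ has a label $v$ with $u<_iv$.

Starting from a point containing $C_{d+1}(k,S)$, we could repeat this $d+1$ times. Each repetition lengthens component $i$ of the label. This is impossible, since words have length at most $d$. Hence $\kappa\vdash\neg C_{d+1}(k,S)$. ∎

## 6. Admissible rules

**Theorem 11.** Let $\Delta$ be any finite set of formulas.

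1. For extensible $T$, the rule $\bigvee T/\Delta$ is admissible iff $\chi_{T,\infty}\vdash\delta$ for some $\delta\in\Delta$.
2. For $\varphi\in\Sigma$, the rule $\varphi/\Delta$ is admissible iff for every $T\in\mathrm{Ext}(\varphi)$ there is $\delta\in\Delta$ with $\chi_{T,\infty}\vdash\delta$.

*Proof.* In part 1, "if" follows from Lemma 6. Conversely, suppose $\chi_{T,\infty}\nvdash\delta$ for all $\delta\in\Delta$. Choose an adequate $\Sigma'\supseteq\Sigma\cup\Delta$. By Proposition 10, $\chi_{T,d+1}\nvdash\delta$ for all $\delta\in\Delta$. The substitution $\sigma=\sigma_{T,d+1}$ unifies $\bigvee T$. It unifies no $\delta\in\Delta$, because $\chi_{T,d+1}\vdash\sigma\delta\leftrightarrow\delta$.

Part 2 follows from part 1 and Theorem 8. ∎

**Proof of Theorem B.** Given $\Gamma/\Delta$, put $\varphi=\bigwedge\Gamma$. Choose an adequate $\Sigma=\Sigma'$ of polynomial size containing $\varphi$ and $\Delta$, with $n$ least possible. By Theorem 11 and Proposition 10, the rule is inadmissible iff there exist:

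- a set $T$ of types containing $\varphi$;
- a set $F\subseteq T$ witnessing extensibility;
- a certificate for $(T,\delta)$, for each $\delta\in\Delta$.

There are at most $2^{|\Sigma|}$ types, $2^{nd}$ profiles and $(2d+1)^{dn}$ addresses. So these objects have size $2^{\mathrm{poly}}$.

The condition on $F$ is checked by running through all profiles and types. So is each instance of (C3). Branching, (C1) and (C2) are checked directly in the model. Thus inadmissibility is in NEXP.

The criterion does not mention $\lambda$, which proves the last assertion of Theorem B. In particular, a rule containing only $[0]$ is admissible in $\mathrm{GLP}_\lambda$ iff it is admissible in GL. The latter problem is coNEXP-hard, already for single-conclusion rules [9]. ∎

### The basis

For finite $n$ with $1\le n\le\lambda$, and $r\ge0$, put $\Lambda_r=\{\bot,p_1,\dots,p_r\}$ and $\Sigma_{n,r}=\Lambda_r\cup\{[i]\psi:i<n,\ \psi\in\Lambda_r\}$. For every non-extensible set $T$ of $\Sigma_{n,r}$-types, take the rule
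$$\bigvee T\ \big/\ \{\neg t:t\in T\}.\tag{$E$}$$
The empty set is not extensible, since the profile $(\Lambda_r,\dots,\Lambda_r)$ is vacuously supported. It gives the rule $\bot/\varnothing$.

**Proof of Theorem C.** If $\theta$ unifies the premise of $(E)$ and no conclusion, then $\mathrm{Tp}(\theta)=T$, contradicting Lemma 5. With Lemma 3, all the proposed rules are admissible.

Next, $\bigvee T/\{\neg t:t\in T\}$ is derivable for non-extensible $T$ over any adequate $\Sigma$. Write $\Lambda=\{\bot,\psi_1,\dots,\psi_r\}$ without repetitions, and let $\iota(p_l)=\psi_l$. For a $\Sigma$-type $t$, put $t^\circ=\{\xi\in\Sigma_{n,r}:\iota\xi\in t\}$, and let $T^\circ=\{t^\circ:t\in T\}$.

Identify $\Lambda_r$ with $\Lambda$. Then $t$ and $t^\circ$ have the same profile and the same intersection with $\Lambda$. So if $G$ witnessed extensibility of $T^\circ$, then $\{t\in T:t^\circ\in G\}$ would witness extensibility of $T$. Hence $T^\circ$ is not extensible. Since $\vdash t\to\iota(t^\circ)$, the $\iota$-instance of $(E)$ for $T^\circ$ yields the required rule.

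Now let $\Gamma/\Delta$ be admissible, and let $\varphi=\bigwedge\Gamma\in\Sigma$. By induction on $|T|$, we derive $\bigvee T/\Delta$ for every set $T$ of types containing $\varphi$.

If $T$ is extensible, use Lemma 6 and Theorem 11. Otherwise we have $\bigvee T/\{\neg t:t\in T\}$. For each $t\in T$, we have $\bigvee T,\neg t\vdash\bigvee(T\setminus\{t\})$. The induction hypothesis and cut give $\bigvee T/\Delta$.

Finally, $\Gamma\vdash\bigvee T$ when $T$ is the set of all types containing $\varphi$. So $\Gamma/\Delta$ is derivable. ∎

## 7. Projectivity and the type of a formula

**Proof of Theorem D.** Take an adequate $\Sigma\ni\varphi$ whose set of variables is $P$. Write $\pi$ for the formula in condition 3.

*2⇒1.* If $\sigma$ is a projective unifier, then $\vdash\sigma\varphi$ and $\varphi\vdash\sigma\psi\leftrightarrow\psi$. So $\vdash\sigma\psi$ iff $\varphi\vdash\psi$.

*1⇒2.* Let $\theta$ witness exactness. Then $\theta$ unifies $\varphi$, so $T=\mathrm{Tp}(\theta)\in\mathrm{Ext}(\varphi)$. By Lemma 6, $\theta$ unifies $\chi_{T,N}$ for some finite $N$. This formula has its variables in $P$, so $\varphi\vdash\chi_{T,N}$. By Proposition 7, $\sigma_{T,N}$ is a projective unifier of $\varphi$.

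*2⇒3.* Let $\sigma$ be a projective unifier, and let $[0]\varphi\in x$. All successors of $x$ contain $\boxdot\varphi$. So $[i]\sigma\psi\in x$ iff $[i]\psi\in x$, for all $i,\psi$. Since $\sigma\varphi\in x$, we get $\varphi^a\in x$ for $a=\{p\in P:\sigma p\in x\}$.

*3⇒2.* Order the subsets of $P$ linearly by $\prec$, and put
$$h_p=\bigvee_{a\ni p}\Big(\varphi^a\wedge\bigwedge_{a'\prec a}\neg\varphi^{a'}\Big).$$
By (FP), choose $\sigma$ fixing the variables outside $P$, with
$$\vdash\sigma p\leftrightarrow(\boxdot\varphi\wedge p)\vee(\neg\boxdot\varphi\wedge\sigma h_p)\qquad(p\in P).$$
Then $\varphi\vdash\sigma p\leftrightarrow p$.

Let $[0]\sigma\varphi\in x$. If $\boxdot\varphi\in x$, then $\sigma\varphi\in x$. Otherwise, since $\vdash\sigma\pi$, there is a least $a$ with $\sigma(\varphi^a)\in x$. Then $\sigma p\in x$ iff $p\in a$, for $p\in P$. So again $\sigma\varphi\in x$. Löb's rule gives $\vdash\sigma\varphi$.

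*3⇒4.* In a model as in condition 4, every $[j]\varphi$ holds everywhere, so it is a $\pi$-model. By (J), some $\varphi^a$ holds at the root. Give the root the valuation $a$. This changes no boxed formula, so $\varphi$ becomes true at the root.

*4⇒3.* If $\nvdash\pi$, apply Lemma 9, with $\Sigma'=\Sigma$, to a point containing $\neg\pi$. We get a rooted $\varphi$-model in which $\varphi$ holds at all non-root worlds and every $\varphi^a$ fails at the root. This contradicts condition 4. ∎

In particular, projectivity is decidable.

**Lemma 12.** For extensible $T$, the set $I_T$ has a greatest element iff $\chi_{T,\infty}$ is projective.

*Proof.* By Lemma 6, $I_T$ is the set of unifiers of $\chi_{T,\infty}$. This gives "if".

Conversely, a greatest element of $I_T$ unifies $\chi_{T,N}$ for some finite $N$. Hence so does every member of $I_T$. By Theorem 11, $\chi_{T,\infty}\vdash\chi_{T,N}$. Thus $\sigma_{T,N}$ is a projective unifier of $\chi_{T,\infty}$. ∎

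**End of the proof of Theorem A.** For $T,T'\in\mathrm{Ext}(\varphi)$, Theorem 11 shows that $I_T\subseteq I_{T'}$ iff $\chi_{T,\infty}\vdash\bigvee T'$. So we can compute $T_1,\dots,T_r$ representing the distinct inclusion-maximal sets $I_T$. The formula $\varphi$ is unifiable iff $r\ge1$; assume this.

If every $I_{T_i}$ has a greatest element, these elements form a complete set of $r$ pairwise incomparable unifiers. Then $\varphi$ is unitary if $r=1$ and finitary if $r>1$.

Conversely, suppose $\varphi$ has a complete set $M$ of maximal unifiers. By directedness, a maximal unifier is greatest in any $I_T$, $T\in\mathrm{Ext}(\varphi)$, that contains it. So $M$ is finite up to equivalence.

A directed set covered by finitely many downward closed sets lies in one of them. Hence each $I_{T_i}$ has an upper bound $\sigma\in M$. This $\sigma$ lies in some $I_{T_j}$, so $I_{T_i}\subseteq I_{T_j}$, and therefore $i=j$. Thus $\sigma$ is greatest in $I_{T_i}$.

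It follows that no formula is infinitary. By Lemma 12, $\varphi$ is nullary iff some $\chi_{T_i,\infty}$ is not projective. This is decidable by Theorem D. ∎

**Example.** Let $\varphi=[1]p$, $n=2$ and $\Lambda=\{\bot,p\}$. The set $T$ of all types containing $\varphi$ is extensible, with $F=\{t\in T:p\in t\}$. So one chain generates all unifiers. Every obstruction contains a type omitting $p$, so $\chi_{T,\infty}$ is equivalent to $[1]p$.

This formula is not projective. The model with $r<_1u$, $r<_0w$, $u<_0w$ and $p$ false everywhere refutes $[0][1]p\to[1]p$, and (J) applies to it. So $[1]p$ is nullary, which recovers the main result of [1].
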